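# Index estimation for convex projection pursuit regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regression on a sum of $k$ convex ridge functions whose shapes and directions are all unknown. Chen and Samworth (2016) showed that least squares over this class, which needs no tuning parameter, is consistent. Its rate of convergence has remained open. For smooth light-tailed designs, we prove that it estimates the regression function at the rate $n^{-2/5}$, up to logarithms, without any identifiability condition. Under additional conditions of identifiability, curvature and tail independence, the estimated directions are $\sqrt n$-consistent and asymptotically normal. They are efficient for Gaussian errors, and the profile likelihood ratio has a chi-square limit. The number of ridge functions may exceed the dimension and can be selected from the data.

**Keywords:** additive index model, convexity, projection pursuit, semiparametric efficiency, shape constraint.

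## 1 Introduction

Let $\mathcal C$ be the class of convex functions from $\mathbb R$ to $\mathbb R$. For $d\ge2$, define
$$\mathcal F_k=\Big\{x\mapsto\sum_{j=1}^k\mu_j(a_j^\top x)\ \Big|\ \mu_j\in\mathcal C,\ a_j\in\mathbb R^d,\ |a_j|=1\Big\}.$$
We observe $n$ independent copies of $(X,Y)$, where
$$Y=f_0(X)+\varepsilon,\qquad f_0(x)=\sum_{j=1}^k m_j(\theta_j^\top x)\in\mathcal F_k,\qquad E[\varepsilon\mid X]=0. \tag{1.1}$$
Our aim is to estimate $f_0$ and the index matrix $\Theta_0=(\theta_1,\dots,\theta_k)$ when $k\ge2$. Concave ridge functions are covered by changing the sign of $Y$.

Without convexity, (1.1) is the projection pursuit model of Friedman and Stuetzle (1981), also called the additive index model. Its classical theory relies on smoothing. Hall (1989) uses kernels, Chen (1991) uses regression splines, and Chiou and Müller (2004) combine smoothing with quasi-likelihood. Each method requires bandwidths or knots to be chosen.

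Chen and Samworth (2016) proposed shape constraints in place of smoothing. They observed that, for $k\ge2$, the fit can interpolate the data unless the ridge functions are all convex or all concave. The class $\mathcal F_k$ is thus the natural setting for an estimator with no tuning. They proved consistency when $k\le d$ and the design has full support. Laha (2019, Section 5) notes that the rate of their estimator is unknown, and we know of no later rate for $k\ge2$.

The closest distributional result is due to Kuchibhotla, Patra and Sen (2023). They prove efficiency for a single ridge function and bounded covariates, with a Lipschitz bound supplied by the user. That bound controls the slope of the convex fit, which can diverge at the ends of the data (Ghosal and Sen, 2017). Several ridge functions bring further difficulties. The fitted directions may nearly coincide, errors in different components may cancel, and the efficient score is defined only through a system of integral equations.

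Our starting point is an idea that Laha (2019) used for symmetric log-concave location models: the derivative of an unsmoothed concave fit can serve as an estimated score. The derivative converges because the fit does, its monotonicity controls the empirical process, and an orthogonality relation removes the bias. In that paper symmetry supplies the orthogonality, and the tails are truncated. Here the orthogonality comes from projection onto additive functions. Truncation turns out to be unnecessary. After its tangent is subtracted, each convex component is nonnegative, so no component can offset a large value of another.

We obtain three results.

#### The regression function
Every member of $\mathcal F_k$ that fits the data as well as $f_0$ is within $n^{-2/5}$ of $f_0$, up to logarithms. The directions need not be distinct or identifiable.

#### The indices
The least squares directions are $\sqrt n$-consistent and asymptotically normal, and they are efficient for Gaussian errors. For homoscedastic errors, the residual sum of squares yields chi-square confidence regions. These results allow up to $d(d+1)/2$ ridge functions.

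#### The number of ridge functions
Given an upper bound on $k$, a simple criterion recovers $k$ with probability tending to one.

Section 2 defines the estimators, and Section 3 states their asymptotic properties. Section 4 discusses the limits of the results. All proofs are in Section 5.

### 1.1 Preliminaries and notation

The derivative of a convex function is its right derivative. We write $m_j''$ for the density of the absolutely continuous part of the measure $dm_j'$. A knot of a piecewise linear function is a point where its slope changes.

Put $T_j=\theta_j^\top X$. Let $p_j$ be the density of $T_j$ and $p_{jl}$ that of $(T_j,T_l)$. Let $O_j$ be a $d\times(d-1)$ matrix whose columns form an orthonormal basis of $\theta_j^\perp$, and put $W_j=O_j^\top X$.

We write $\mathbb P_n$ for the empirical measure and $P$ for the law of one observation. Put $\|g\|_n^2=\mathbb P_ng^2$ and $\|g\|_2^2=Pg^2$. A random function is held fixed when it is integrated against $P$. The positive constants $c$ and $C$ do not depend on $n$ and may change from line to line.

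## 2 Estimators

### 2.1 The least squares estimator

Let $\mathrm{RSS}(f)=\sum_i\{Y_i-f(X_i)\}^2$. For a matrix $A=(a_1,\dots,a_k)$ with nonzero columns, put $t_{ij}=a_j^\top X_i$ and
$$Q_n(A)=\min_{\mu_1,\dots,\mu_k\in\mathcal C}\ \sum_{i=1}^n\Big\{Y_i-\sum_{j=1}^k\mu_j(t_{ij})\Big\}^2 .$$
This criterion is unchanged if the columns are permuted or multiplied by nonzero numbers.

Let $\hat f_A(x)=\sum_j\hat m_j(a_j^\top x)$ be a minimizer, with residuals $r_i=Y_i-\hat f_A(X_i)$. We interpolate and extrapolate $\hat m_j$ linearly from its values at the $t_{ij}$. Its knots are then among the $t_{ij}$ and lie strictly inside their range. Define
$$H_j(u)=\sum_{i=1}^n r_i\,(t_{ij}-u)_+ .$$
The following is the additive version of the characterization in Groeneboom, Jongbloed and Wellner (2001).

**Proposition 1.** *The minimum defining $Q_n(A)$ is attained, and $\sum_ir_i\hat f_A(X_i)=0$. Each $H_j$ is nonpositive. It vanishes at the knots of $\hat m_j$ and outside the range of the $t_{ij}$. If $g$ is locally absolutely continuous and $g'$ has locally bounded variation, then*
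$$\sum_i r_i\,g(t_{ij})=\int H_j\,dg'. \tag{2.1}$$
*At every knot $\tau$ of $\hat m_j$,*
$$\sum_{i:\,t_{ij}>\tau}r_i\ge0\qquad\text{and}\qquad\sum_{i:\,t_{ij}<\tau}r_i\ge0. \tag{2.2}$$

The function $Q_n$ need not be continuous. We therefore call $\hat\Theta=(\hat\theta_1,\dots,\hat\theta_k)$ a least squares estimator (LSE) if its columns are unit vectors and
$$Q_n(\hat\Theta)\le\inf_AQ_n(A)+1/n .$$
The results hold for every measurable choice. No separation of the columns and no bound on the slopes is imposed.

### 2.2 Selecting the number of ridge functions

Let $Q_n^{(l)}$ be the infimum of RSS over $\mathcal F_l$. Given a fixed $K\ge k$, let $\hat k$ minimize
$$\log Q_n^{(l)}+l/\sqrt n,\qquad 1\le l\le K .$$

## 3 Asymptotic properties

### 3.1 Asymptotic properties of the fitted function

Like Chen and Samworth, we consider designs with support $\mathbb R^d$.

**Condition A.**

1. $E\varepsilon^2>0$, and $Ee^{c|\varepsilon|}<\infty$ for some $c>0$.
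2. $X$ has density $p=e^{-V}$, where $V$ is $C^3$ and its derivatives up to order three grow at most polynomially. For some $\alpha>0$,
$$c|x|^\alpha-C\le V(x)\le C|x|^\alpha+C .$$
3. Each $m_j$ grows at most polynomially.

**Theorem 1.** *Under Condition A there is a constant $C$ such that, with probability tending to one, every $f\in\mathcal F_k$ with $\mathrm{RSS}(f)\le\mathrm{RSS}(f_0)+1$ satisfies*
$$\|f-f_0\|_n\le n^{-2/5}(\log n)^C .$$

The theorem applies to the LSE, also when $k$ is overstated. It applies as well to the estimators of Chen and Samworth that add correct monotonicity or linearity constraints to convexity. The exponent $2/5$ is already optimal for univariate convex regression (Guntuboyina and Sen, 2015).

### 3.2 Asymptotic properties of the estimated indices

**Condition B.** No $m_j$ is affine. The matrix $\Theta_0$ has rank $\min(k,d)$, and the matrices $\theta_j\theta_j^\top$ are linearly independent. If $k\le d$, at most one $m_j$ is quadratic. If $k>d$, no $m_j$ is a polynomial.

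For $k\le d$ and non-affine ridge functions, these are the identifiability conditions used by Chen and Samworth, following Yuan (2011). We need identifiability in a quantitative form.

**Lemma 1.** *Under Condition B there are a ball $B$ and constants $c,C$ with the following property. Suppose $f=\sum_j\mu_j(a_j^\top\cdot)\in\mathcal F_k$ and $\int_B|f-f_0|\le c$. Then, after reordering the $a_j$ and changing their signs,*
$$\max_j|a_j-\theta_j|\le C\int_B|f-f_0| .$$
*If $\max_j|a_j-\theta_j|\le c$ is known in advance, the $\mu_j$ need only be locally integrable.*

For the limit distribution we add one more condition.

**Condition C.**

1. For each $j$, $\int_{-r}^r(m_j'')^{-1/4}\le\exp\{o(r^\alpha)\}$ as $r\to\infty$.
2. For some $\kappa>1/2$ and all $j\ne l$, $\ p_{jl}(s,t)\le C\{p_j(s)p_l(t)\}^\kappa$.

The first part is a weak form of strict convexity. It permits kinks and zeros of the curvature. It holds for $|t|^b$ with $1<b<6$, for $\sqrt{1+t^2}$, and, when $\alpha>1$, for $\log(1+e^t)$. The second part says that different indices are rarely extreme together. It is a density version of the tail independence of Ledford and Tawn (1996).

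**Example 1.** Suppose $cI\le\nabla^2V\le CI$ and the third derivatives of $V$ grow at most polynomially. Then A(2) holds with $\alpha=2$, and C(2) holds for all non-collinear directions.

To check the latter, write $p_{jl}=e^{-U}$. Marginalization preserves two-sided Hessian bounds, so $c'I\le\nabla^2U\le C'I$. The lower bound is due to Brascamp and Lieb (1976). The upper bound holds because $\nabla^2U$ is an averaged Hessian minus a covariance matrix. Integrating the quadratic upper bound for $U$ in each variable gives
$$p_j(s)p_l(t)\ge c\exp\{-2U+|\nabla U|^2/(2C')\}.$$
Since $|\nabla U|^2\ge2c'(U-\min U)$, we may take $\kappa=(2-c'/C')^{-1}$.

Both conditions pass to finite mixtures of such densities. In particular, they hold for every finite mixture of nondegenerate Gaussian laws.

We now define the efficient score. Let
$$\mathcal A=\Big\{\sum_jg_j(T_j)\ \Big|\ g_j\in L_2(p_j)\Big\},\qquad S=\big(m_j'(T_j)W_j\big)_{j\le k}\in\mathbb R^{k(d-1)}.$$
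Let $S^*$ be $S$ minus its coordinatewise projection onto the closure of $\mathcal A$. Put
$$J=E[S^*S^{*\top}],\qquad\Gamma=E[\varepsilon^2S^*S^{*\top}],\qquad\Delta_n=\sum_i\varepsilon_iS^*(X_i).$$
Call a function on $\mathbb R$ *moderate* if it is $C^2$ and, for every $\eta>0$, it and its first two derivatives are $O(e^{\eta|t|^\alpha})$.

**Lemma 2.** *Suppose Conditions A, B and C hold.*

*(a) The space $\mathcal A$ is closed. For any $g_j\in L_2(p_j)$ there are affine functions $\nu_j$ with $\sum_j\nu_j(T_j)=0$ and*
$$\sum_j\|(g_j-\nu_j)(T_j)\|_2\le C\Big\|\sum_jg_j(T_j)\Big\|_2 .$$

*(b) Let $w$ be a coordinate of $W_j$. The corresponding coordinate of $S^*$ has the form*
$$\xi=m_j'(T_j)\{w-h(T_j)\}-\sum_{l=1}^kg_l(T_l), \tag{3.1}$$
*where $h,g_1,\dots,g_k$ are moderate. In particular, $S^*$ has moments of all orders.*

*(c) The matrix $J$ is positive definite.*

For $\delta=(\delta_1,\dots,\delta_k)\in\mathbb R^{k(d-1)}$, let $A(\delta)$ have columns $\theta_j+O_j\delta_j$. Put $q(\delta)=Q_n(A(\delta))$. The main step is a profile expansion of the kind studied by Murphy and van der Vaart (2000).

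**Proposition 2.** *Suppose Conditions A, B and C hold. Fix $C_0,\eta>0$ and put $\rho_n=n^{-2/5}(\log n)^{C_0}$. With probability tending to one, for all $|\delta|\le\rho_n$,*
$$\big|q(\delta)-q(0)+2\delta^\top\Delta_n-n\delta^\top J\delta\big|\le n^{7/15+\eta}|\delta| .$$

**Theorem 2.** *Suppose Conditions A, B and C hold. After reordering the columns of $\hat\Theta$ and changing their signs, $\hat\Theta-\Theta_0=O_p(n^{-1/2})$ and*
$$\sqrt n\,\big(O_j^\top(\hat\theta_j-\theta_j)\big)_{j\le k}=J^{-1}\frac{\Delta_n}{\sqrt n}+o_p(1)\ \to_d\ N(0,J^{-1}\Gamma J^{-1}).$$
*Moreover, each fitted ridge function is within $O_p(n^{-2/5}(\log n)^C)$ of $m_j$ in $L_2(p_j)$, up to a constant if $k\le d$ and up to an affine function if $k>d$.*

**Corollary 1.** *Suppose in addition that $E[\varepsilon^2\mid X]=\sigma^2$. Then the limiting covariance in Theorem 2 is $\sigma^2J^{-1}$, and*
$$n\log\frac{Q_n(\Theta_0)}{Q_n(\hat\Theta)}\ \to_d\ \chi^2_{k(d-1)} .$$

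Inverting this statistic gives a confidence region for $\Theta_0$ without estimating $J$.

**Remark 1.** Suppose $\varepsilon\sim N(0,\sigma^2)$ is independent of $X$, so that least squares is maximum likelihood. The score for $\delta$ is $\varepsilon S/\sigma^2$. If $g'$ is absolutely continuous and $|g''|\le Cm_j''$, then $m_j+sg$ is convex for small $|s|$, and this path has score $\varepsilon g(T_j)/\sigma^2$. Such $g$ are dense in $L_2(p_j)$ because $m_j''>0$ almost everywhere. Hence $\varepsilon S^*/\sigma^2$ is the efficient score, and Theorem 2 shows that the LSE is semiparametrically efficient.

**Example 2.** Let $k=d=2$, $X\sim N(0,I)$ and $\Theta_0=I$. Put $v_j=\mathrm{Var}\,m_j'(T_j)$ and $c_j=\mathrm{Cov}(m_j'(T_j),T_j)$. Taking $W_1=T_2$ and $W_2=T_1$, we find
$$S^*=\begin{pmatrix}\{m_1'(T_1)-Em_1'(T_1)\}T_2\\ \{m_2'(T_2)-Em_2'(T_2)\}T_1\end{pmatrix},\qquad J=\begin{pmatrix}v_1&c_1c_2\\c_1c_2&v_2\end{pmatrix}.$$
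For non-affine $m_j$, the Cauchy–Schwarz inequality shows that $J$ is singular exactly when both ridge functions are quadratic. This is the case that Condition B excludes.

### 3.3 When the number of ridge functions is unknown

**Corollary 2.** *Under Conditions A and B, $P(\hat k=k)\to1$. Consequently, under Condition C, Theorem 2 also holds for the LSE computed with $\hat k$ ridge functions.*

## 4 Discussion

For the designs considered here, convexity alone regularizes projection pursuit enough for efficient estimation of the directions. The fit separates its directions and bounds its slopes without being constrained to do so.

The results have several limitations. We treat the identity link, whereas Chen and Samworth also consider other exponential families. We do not treat mixed shape constraints, for which they restrict the index matrix. Our bound on the slopes uses the gradual decay of the design density, and it does not apply to compactly supported designs. Piecewise linear ridge functions are covered by Theorem 1 but not by Theorem 2. We have not determined whether the logarithmic factor in Theorem 1 is needed.

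Finally, minimizing $Q_n$ is a nonconvex problem. Theorem 2 concerns a near-global minimizer and gives no guarantee for a particular algorithm.

## 5 Proofs

Put $R=(C_1\log n)^{1/\alpha}$ and $\mathbb B=\{|x|\le R\}$. Choose $C_1$ so that, for large $n$,
$$P(|X|>R)+P(|\varepsilon|>C_1\log n)\le n^{-10}.$$
We work on the event that all $X_i$ lie in $\mathbb B$ and all $|\varepsilon_i|\le C_1\log n$.

We write $U\lesssim U'$ if $U\le C(\log n)^CU'$ on events whose probability tends to one. The bound holds simultaneously over all functions and parameters under discussion. We write $U\prec U'$ if $U\lesssim n^\eta U'$ for every $\eta>0$. On $[-3R,3R]$, we have $|m_j|+|m_j'|\lesssim1$, and a moderate function and its first two derivatives are $\prec1$ in absolute value.

Put $\|g\|=\|g1_{\mathbb B}\|_2$. If $|g(x)|\lesssim(1+|x|)^C$, then $\|g\|_2-\|g\|\lesssim n^{-2}$.

Let $\mathcal T$ be the class of functions
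$$\ell(x)+\sum_{j=1}^k\mu_j(a_j^\top x),\qquad |a_j|\le2,$$
where $\ell$ is affine with coefficients bounded by $M$, and each $\mu_j$ is convex and $M$-Lipschitz with $\mu_j(0)=0$. Here $M$ is a sufficiently large power of $\log n$. In particular, every function $\sum_jm_j(a_j^\top x)$ with $|a_j|\le2$ agrees on $\mathbb B$ with a member of $\mathcal T$.

Because $\nabla V$ grows at most polynomially, there is a negative power $s_n$ of $\log n$ such that
$$p(x+y)\ge(1-1/\log n)\,p(x)\qquad(x\in\mathbb B,\ |y|\le s_n). \tag{5.1}$$

The auxiliary Lemmas 7–9 are proved in Section 5.3.

### 5.1 Proofs for the fitted function

#### Proof of Proposition 1

The attainable vectors of fitted values form a cone. It is generated by $\pm1$, the vectors $\pm(t_{ij})_i$, and the hinges $((t_{ij}-t_{sj})_+)_i$. A finitely generated cone is closed, so the projection of $(Y_i)$ onto it exists and is orthogonal to the residual vector.

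The residual has nonpositive inner product with every element of the cone. Hence $H_j\le0$ and $\sum_ir_i=\sum_ir_it_{ij}=0$. The last two identities make $H_j$ vanish outside the range of the $t_{ij}$. Together with Taylor's formula, they give (2.1).

The coefficient of a hinge at a knot $\tau$ can be moved in both directions, so $H_j(\tau)=0$. Thus $\tau$ maximizes $H_j$, and the one-sided derivatives of $H_j$ there give (2.2). $\square$

The next lemma takes the place of truncation.

**Lemma 3.** *Under Condition A, the following hold simultaneously for all $A$ with $1\le|a_j|\le2$.*

*(a) $\max_i|r_i|\lesssim1$.*

*(b) There is a function $\tilde f_A\in\mathcal T$, a sum of convex ridge functions with directions $a_1,\dots,a_k$, that agrees with $\hat f_A$ at all but $2k\log^2n$ design points.*

*(c) Suppose that, for each $j$, the two largest $t_{ij}$ differ by at least $s_n/2$, and so do the two smallest. Then we may take $\tilde f_A=\hat f_A$.*

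*Proof.* Projection onto a cone gives $\|\hat f_A\|_n\le\|Y\|_n\lesssim1$. Fix finitely many small balls. Place the first inside $\{|x|\le1/2\}$. Place the others so that any choice of one point from each has a convex hull containing $\{|x|\le2\}$.

Each ball contains at least $cn$ design points, and hence a point where $|\hat f_A|\lesssim1$. Convexity then bounds $\hat f_A$ from above on $\{|x|\le2\}$. If $x_*$ is the chosen point in the first ball, then
$$\hat f_A(x)\ge2\hat f_A(x_*)-\hat f_A(2x_*-x).$$
So $|\hat f_A|\lesssim1$ on the unit ball. It follows that the supporting affine function
$$\ell(x)=\hat f_A(0)+\sum_j\hat m_j'(0)\,a_j^\top x$$
has coefficients of size $\lesssim1$.

Put $\mu_j(t)=\hat m_j(t)-\hat m_j(0)-\hat m_j'(0)t$. These functions are all nonnegative. Therefore, with $\Lambda=\max_i|Y_i-\ell(X_i)|\lesssim1$,
$$r_i\le\Lambda-\mu_j(t_{ij})\qquad\text{for every }i\text{ and }j.$$
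Let $\tau>0$ be a knot of $\mu_j$, and let $N(\tau)=\#\{i:t_{ij}>\tau\}$. By convexity and (2.2),
$$\mu_j'(\tau)\sum_i(t_{ij}-\tau)_+\ \le\sum_{i:\,t_{ij}>\tau}\mu_j(t_{ij})\ \le\ \Lambda N(\tau). \tag{5.2}$$

If $N(\tau)\ge\log^2n$, Lemma 8(a) gives $\mu_j'(\tau)\lesssim1$. If $N(\tau)<\log^2n$, then (5.2) gives $\mu_j(t_{ij})\lesssim1$ whenever $t_{ij}>\tau$. Knots $\tau\le0$ are treated in the same way, using left slopes and the second inequality in (2.2). Thus $\mu_j(t_{ij})\lesssim1$ for all $i$, which proves (a).

Clip each $\mu_j'$ to $[-M,M]$ and integrate from zero. This changes $\mu_j$ at no more than $2\log^2n$ design points, which proves (b).

Under the hypothesis of (c), the sum on the left of (5.2) is at least $s_n/2$ at every knot. Hence $\mu_j'(\tau)\lesssim1$ also when $N(\tau)<\log^2n$, and clipping has no effect. $\square$

#### Proof of Theorem 1

By Lemma 3, $|\mathrm{RSS}(\tilde f_A)-Q_n(A)|\lesssim1$ and $\|\hat f_A-\tilde f_A\|_n\lesssim n^{-1/2}$. Put $d_A=\|\tilde f_A-f_0\|$. Lemma 7 with $b=1/2$ gives
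$$\Big|\frac{Q_n(A)-\mathrm{RSS}(f_0)}n-d_A^2\Big|\lesssim n^{-1/2}d_A^{3/4}+n^{-4/5}.$$
By Young's inequality, simultaneously for all $A$,
$$Q_n(A)-\mathrm{RSS}(f_0)\ge\tfrac12nd_A^2-n^{1/5}(\log n)^C. \tag{5.3}$$
Using the norm comparison in Lemma 7, we obtain
$$Q_n(A)-\mathrm{RSS}(f_0)\lesssim n^{1/5}\quad\Longrightarrow\quad d_A+\|\hat f_A-f_0\|_n\lesssim n^{-2/5}. \tag{5.4}$$

Now let $f$ be as in the theorem, with index matrix $A$. Then (5.4) applies. The projection inequality and (5.3) also give
$$n\|f-\hat f_A\|_n^2\le\mathrm{RSS}(f)-Q_n(A)\lesssim n^{1/5}.$$
The triangle inequality completes the proof. $\square$

### 5.2 Proofs for the estimated indices

#### Proof of Lemma 1

The first case uses the span of Hessians, as in Fornasier, Vybíral and Daubechies (2021). The second uses annihilating derivatives, as in Diaconis and Shahshahani (1984) and Buhmann and Pinkus (1999).

Derivatives in this proof are distributional. We choose $B$ to contain the supports of the finitely many test functions below, and put $\zeta=\int_B|f-f_0|$.

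*The case $k\le d$.* The distributions $\partial^2m_j(\theta_j^\top\cdot)$ are linearly independent. Indeed, they depend on separate coordinates, so every term of a vanishing linear combination is constant. By Condition B, at most one of these distributions is constant, and none is zero.

Hence there are test functions $\chi_s$ with $\int f_0\nabla^2\chi_s=\theta_s\theta_s^\top$ for $s\le k$. The matrices
$$N_s=\int f\,\nabla^2\chi_s=\theta_s\theta_s^\top+O(\zeta)$$
belong to the span of the $k$ matrices $a_la_l^\top$. For small $\zeta$ they are uniformly linearly independent, and so form a basis of that span. Each $a_la_l^\top$ is therefore within $O(\zeta)$ of $\mathrm{span}\{\theta_s\theta_s^\top\}$.

Expand $a_l$ in a fixed basis beginning with $\theta_1,\dots,\theta_k$. Products of distinct coordinates are $O(\zeta)$, and so are the squares of coordinates beyond the $k$th. The largest coordinate is bounded away from zero. It is therefore among the first $k$, and all the others are $O(\zeta)$. Thus $a_l=\pm\theta_s+O(\zeta)$ for some $s$. Convexity has not been used so far, so the last assertion of the lemma follows in this case.

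It remains to show that different $l$ give different $s$. Choose a test function $\chi\ge0$ for which $\int f_0\nabla^2\chi$ has rank $k$. By convexity, $\int f\nabla^2\chi=\sum_lc_la_la_l^\top$ with $c_l\ge0$. Taking traces shows that the $c_l$ are bounded. If two values of $l$ gave the same $s$, then $\int f_0\nabla^2\chi$ would be within $O(\zeta)$ of a matrix of rank less than $k$. This is impossible for small $\zeta$.

*The case $k>d$.* Fix $j$. For each $l$, choose a unit vector $v_l\perp a_l$ with $v_l^\top\theta_j=\sin\angle(a_l,\theta_j)$. For $l\ne j$, fix $u_l\perp\theta_l$ with $u_l^\top\theta_j=1$. The operator $D=\prod_l\partial_{v_l}\prod_{l\ne j}\partial_{u_l}$ satisfies
$$Df=0,\qquad Df_0=\Big\{\prod_l\sin\angle(a_l,\theta_j)\Big\}\,\partial^{2k-1}m_j(\theta_j^\top\cdot).$$
The last distribution is nonzero because $m_j$ is not a polynomial. Pairing with a fixed test function gives
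$$\prod_l\sin\angle(a_l,\theta_j)\le C\zeta .$$
So some $\pm a_l$ is within $C\zeta^{1/k}$ of $\theta_j$. For small $\zeta$ this matches the $a_l$ bijectively with the $\theta_j$. The other $k-1$ factors in the product are then bounded below, which gives the linear bound. This case does not use convexity. $\square$

#### Proof of Lemma 2

(a) We use the compactness argument familiar from additive models (Breiman and Friedman, 1985). Condition A gives
$$ce^{-C|t|^\alpha}\le p_j(t)\le Ce^{-c|t|^\alpha}. \tag{5.5}$$
In particular, every positive power of $p_j$ is integrable, and we may assume $\kappa<1$.

For $j\ne l$, let $K_{jl}g(t)=E[g(T_l)\mid T_j=t]$. This operator is Hilbert–Schmidt, because
$$\iint\frac{p_{jl}^2}{p_jp_l}\le C\int p_j^{2\kappa-1}\int p_l^{2\kappa-1}<\infty .$$
Consider the map $L(g_1,\dots,g_k)=\sum_jg_j(T_j)$. The operator $L^*L$ is the identity plus a compact operator with blocks $K_{jl}$. So $L$ is bounded below on the orthogonal complement of its kernel, and its range is closed.

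If $L\nu=0$, taking the distributional Hessian gives $\sum_j\partial^2\nu_j(\theta_j^\top\cdot)\,\theta_j\theta_j^\top=0$. By Condition B, each $\nu_j$ is affine. This proves (a).

(b) By C(2) and the Cauchy–Schwarz inequality,
$$|K_{jl}g(t)|\le Cp_j(t)^{\kappa-1}\|g(T_l)\|_2 .$$
Choose $\lambda>1$ with $2\lambda(1-\kappa)<1$. Then $K_{jl}$ maps $L_2$ into $L_{2\lambda}$. For $b\ge2$, Jensen's inequality gives $|K_{jl}g|^{b/2}\le K_{jl}|g|^{b/2}$. Hence $K_{jl}$ maps $L_b$ into $L_{\lambda b}$.

Let $h(t)=E[w\mid T_j=t]$, which is moderate by Lemma 9. Put $\xi^\circ=m_j'(T_j)\{w-h(T_j)\}$, and let $\sum_lg_l(T_l)$ be its projection onto $\mathcal A$. Since $(m_j'h)(T_j)\in\mathcal A$, formula (3.1) holds. The normal equations are
$$g_l(t)=E[\xi^\circ\mid T_l=t]-\sum_{s\ne l}K_{ls}g_s(t).$$
The variable $\xi^\circ$ has all moments. Starting from $g_s\in L_2$ and iterating these equations, we find that every $g_l(T_l)$ has all moments.

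By Lemma 9, each $K_{ls}g_s$ is now moderate. The first term on the right vanishes when $l=j$. When $l\neq j$, it is moderate by Lemma 9 applied to $m_j'(T_j)w$ and to $(m_j'h)(T_j)$.

(c) If $J$ is singular, then $\sum_jm_j'(T_j)v_j^\top X=\sum_jg_j(T_j)$ almost surely, for some $g_j\in L_2(p_j)$ and some $v_j\perp\theta_j$ that are not all zero. Define
$$f_s(x)=\sum_j(m_j-sg_j)\big((\theta_j+sv_j)^\top x\big).$$
As $s\to0$, we have $g_j((\theta_j+sv_j)^\top\cdot)\to g_j(\theta_j^\top\cdot)$ in $L_1(B)$. The first order terms therefore cancel, and $\int_B|f_s-f_0|=o(s)$. But one normalized direction moves by at least $cs$. This contradicts Lemma 1. $\square$

#### Proof of Proposition 2

We use three lemmas. Each assumes Conditions A, B and C and holds uniformly in $|\delta|\le\rho_n$. Write
$$a_j=\theta_j+O_j\delta_j,\qquad t_j=a_j^\top X,\qquad\hat f_\delta=\hat f_{A(\delta)},\qquad f_\delta=\sum_jm_j(t_j).$$
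On $\mathbb B$ we have $|t_j-T_j|\le R\rho_n$.

The first lemma makes quantitative the passage from a shape-constrained fit to its derivative that is used by Laha (2019). Kuchibhotla, Patra and Sen (2023) prove a derivative rate for one Lipschitz-constrained ridge function.

**Lemma 4.** *We have $\hat f_\delta\in\mathcal T$ and $\|\hat f_\delta-f_0\|_2+\|\hat f_\delta-f_0\|_n\lesssim n^{-2/5}$. Affine functions can be added to the $\hat m_j$, without changing $\hat f_\delta$, so that*
$$\sup|\hat m_j'|\lesssim1,\qquad\|(\hat m_j-m_j)(T_j)\|_2\lesssim n^{-2/5}, \tag{5.6}$$
$$\Big\|\sup_{|u-T_j|\le R\rho_n}|\hat m_j'(u)-m_j'(T_j)|\Big\|\lesssim n^{-2/15}. \tag{5.7}$$

*Proof.* Since $R\rho_n=o(s_n)$, Lemma 8(b) applied to $\pm\theta_j$ verifies the hypothesis of Lemma 3(c). Hence $\hat f_\delta\in\mathcal T$.

On $\mathbb B$ we have $|f_\delta-f_0|\lesssim n^{-2/5}$, so Lemma 7 gives $\mathrm{RSS}(f_\delta)-\mathrm{RSS}(f_0)\lesssim n^{1/5}$. The rate for $\hat f_\delta$ now follows from (5.4).

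The gradient of the function $\ell$ in Lemma 3 lies in the span of the $a_j$. The $\min(k,d)$ singular values of $A(\delta)$ are bounded below. We can therefore distribute $\ell$ among the components so that $|\hat m_j(0)|+\sup|\hat m_j'|\lesssim1$.

Put $e_j=\hat m_j-m_j$. Replacing $t_j$ by $T_j$ in $\hat f_\delta$ gives $\|\sum_je_j(T_j)\|_2\lesssim n^{-2/5}$. By Lemma 2(a), there are functions $\nu_j(t)=c_j+b_jt$ with
$$\sum_jc_j=0,\qquad\sum_jb_j\theta_j=0,\qquad\|(e_j-\nu_j)(T_j)\|_2\lesssim n^{-2/5}.$$
In particular, $|b_j|+|c_j|\lesssim1$.

There are numbers $\tilde b_j$ with $|\tilde b_j-b_j|\lesssim\rho_n$ and $\sum_j\tilde b_ja_j=0$. If $k\le d$, this holds because all $b_j$ vanish. If $k>d$, it holds because $A(\delta)$ has a bounded right inverse. Subtracting $c_j+\tilde b_jt$ from $\hat m_j$ leaves $\hat f_\delta$ unchanged and gives (5.6).

For (5.7), put $s=n^{-4/15}$, which exceeds $R\rho_n$ for large $n$. For a bounded nondecreasing function $\gamma$, Fubini's theorem gives
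$$E\{\gamma(T_j+s)-\gamma(T_j-s)\}^2\le8s\,\sup\gamma^2\,\sup p_j. \tag{5.8}$$
Take $\gamma=\hat m_j'+m_j'$ on $[-3R,3R]$, extended by constants. By convexity, the supremum in (5.7) is at most
$$\frac{|e_j(T_j+s)-e_j(T_j)|}s+\gamma(T_j+s)-\gamma(T_j-s).$$
By (5.1), $\|e_j(T_j+s)\|\le2\|e_j(T_j)\|_2$. The norm of the last display is therefore $\lesssim n^{-2/5}/s+s^{1/2}\lesssim n^{-2/15}$. $\square$

From now on the $\hat m_j$ are chosen as in Lemma 4. In view of (2.1), the next lemma says that the residuals are nearly orthogonal to smooth additive functions.

**Lemma 5.** *For every $j$, $\int|H_j|\prec n^{7/15}$.*

*Proof.* All the $H_j$ are nonpositive, so Proposition 1 gives
$$\sum_j\int|H_j|\,dm_j'=\sum_ir_i(\hat f_\delta-f_\delta)(X_i).$$
Substitute $r_i=\varepsilon_i-(\hat f_\delta-f_0)(X_i)$. By Lemma 4, Lemma 7 with $b=1/2$, and the Cauchy–Schwarz inequality, the right side is $\lesssim n^{1/5}$.

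The same substitution, with Lemma 7 for $b=1$, gives
$$|H_j'(u)|=\Big|\sum_ir_i1\{t_{ij}>u\}\Big|\lesssim n^{3/5}.$$

Let $G=\{u\in[-3R,3R]:m_j''(u)\ge n^{-4/15}\}$. The first bound gives $\int_G|H_j|\lesssim n^{7/15}$. Fix a small $\eta>0$. By C(1) and Markov's inequality, $[-3R,3R]\setminus G$ has measure at most $\lambda=n^{-1/15+\eta}$.

The function $H_j$ vanishes outside $[-2R,2R]$. For $u$ in this interval, $[u-\lambda,u+\lambda]\cap G$ has measure at least $\lambda$. Averaging over this set gives
$$|H_j(u)|\lesssim\lambda^{-1}n^{7/15}+\lambda n^{3/5}.$$
Hence the integral of $|H_j|$ off $G$ is $\lesssim n^{7/15}+\lambda^2n^{3/5}\lesssim n^{7/15+2\eta}$. $\square$

Call $\delta$ *regular* if, for each $j$, the values $t_{1j},\dots,t_{nj}$ are distinct. For regular $\delta$, at a knot $\tau=t_{sj}$, (2.2) and $\sum_ir_i=0$ give
$$\Big|\sum_{i:\,t_{ij}\ge\tau}r_i\Big|\le|r_s|\lesssim1. \tag{5.9}$$

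**Lemma 6.** *For regular $\delta$, the vector $U(\delta)=\big(\sum_ir_i\hat m_j'(t_{ij})O_j^\top X_i\big)_{j\le k}$ satisfies*
$$|U(\delta)-\Delta_n+nJ\delta|\prec n^{7/15}.$$

*Proof.* Fix $j$ and a coordinate $w$ of $W_j$. Take $\xi,h,g_l$ from (3.1), and define on $\mathbb B$
$$\hat\xi=\hat m_j'(t_j)\{w-h(t_j)\}-\sum_lg_l(t_l).$$

*Step 1: removing the additive part.* The chosen coordinate of $U(\delta)$ equals
$$\sum_ir_i\hat\xi(X_i)+\sum_ir_i(\hat m_j'h)(t_{ij})+\sum_l\sum_ir_ig_l(t_{il}).$$
By (2.1), the last term is $\sum_l\int H_lg_l''$. Its absolute value is $\prec n^{7/15}$ by Lemma 5.

For the middle term, let $\beta_\tau$ be the jump of $\hat m_j'$ at the knot $\tau$. Then $\sum_\tau\beta_\tau\lesssim1$, and
$$(\hat m_j'h)(t)=\text{constant}+\sum_\tau\beta_\tau h(\tau)1\{t\ge\tau\}+\int_0^t\hat m_j'h'.$$
The constant contributes zero. By (5.9), the jumps contribute a term of size $\prec1$. By (2.1), the integral contributes
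$$\int H_jh'\,d\hat m_j'+\int H_j\hat m_j'h''.$$
The first of these vanishes because $H_j=0$ at the knots. The second has size $\prec n^{7/15}$ by Lemma 5.

*Step 2: replacing $\hat\xi$ by $\xi$.* By (5.7) and the bounds on $h$, $h'$ and $g_l'$, we have $\|\hat\xi-\xi\|\prec n^{-2/15}$.

The function $\hat m_j'$ is monotone. The other variable factors of $\hat\xi$ are Lipschitz in $\delta$, with bounds and Lipschitz constants $\prec1$. For any $\eta>0$, Lemma 7 with $b=1$ therefore applies to $n^{-\eta}(\hat\xi-\xi)$. It gives
$$|\mathbb P_n\varepsilon(\hat\xi-\xi)|\prec n^{-1/2-1/15},\qquad\|\hat\xi-\xi\|_n\prec n^{-2/15}.$$
Since $\|\hat f_\delta-f_0\|_n\lesssim n^{-2/5}$, we conclude that
$$\Big|\sum_ir_i(\hat\xi-\xi)(X_i)\Big|\prec n^{13/30}+n^{1-2/5-2/15}\lesssim n^{7/15}.$$

*Step 3: orthogonality.* It remains to examine
$$\sum_ir_i\xi(X_i)=\sum_i\varepsilon_i\xi(X_i)-n\mathbb P_n\{(\hat f_\delta-f_0)\xi\}.$$
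The fixed function $\xi$ has size $\prec1$ on $\mathbb B$. By Lemma 7 with $b=1/2$, replacing $\mathbb P_n$ by $P$ restricted to $\mathbb B$ changes the last term by $\prec n^{1/5}$. Because $\xi$ has all moments, the complement of $\mathbb B$ contributes $\lesssim n^{-2}$ to each expectation below.

Since $\xi$ is orthogonal to $\mathcal A$,
$$P\Big\{\xi\sum_l(\hat m_l-m_l)(T_l)\Big\}=0,$$
whatever the fitted ridge functions are. Hence
$$P\{(\hat f_\delta-f_0)\xi\}=\sum_lP\big[\{\hat m_l(t_l)-\hat m_l(T_l)\}\xi\big].$$
By (5.7), this differs from $P(\xi S^\top)\delta$ by $\lesssim\rho_nn^{-2/15}\lesssim n^{-8/15}$. Finally, $P(S^*S^\top)=J$. Combining the three steps proves the lemma. $\square$

We can now prove Proposition 2. By Lemma 4, the minimizing ridge functions have a common Lipschitz bound for all $|\delta|\le\rho_n$. Using the minimizer at one value of $\delta$ as a competitor at another shows that $\sqrt q$, and hence $q$, is Lipschitz on this ball.

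Almost surely $\delta=0$ is regular. Every ray from zero then contains only finitely many irregular points.

Fix a regular $\delta$, and write $\hat m_j$ as an affine function plus $\sum_s\beta_{sj}(t-t_{sj})_+$. As $\delta$ varies, keep all coefficients fixed and let each knot $t_{sj}$ move with its design point. The residual sum of squares of this competitor is smooth near $\delta$. It lies above $q$ and equals $q$ at $\delta$.

The gradient of the $i$th fitted value of the competitor with respect to $\delta_j$ is
$$\hat m_j'(t_{ij})O_j^\top X_i-\sum_s\beta_{sj}1\{t_{ij}\ge t_{sj}\}O_j^\top X_s .$$
By (5.9), the gradient of its residual sum of squares differs from $-2U(\delta)$ by $\lesssim1$. Wherever $q$ is differentiable along the ray, its derivative agrees with that of the competitor. Integrating along the ray and applying Lemma 6 proves the proposition. $\square$

#### Proof of Theorem 2

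The LSE satisfies the hypothesis of (5.4). Since $p$ is bounded below on $B$, Lemma 1 applied to $\tilde f_{\hat\Theta}$ gives $|\hat\theta_j-\theta_j|\lesssim n^{-2/5}$, after reordering and changing signs. For large enough $C_0$, we can therefore write
$$\hat\theta_j=\frac{\theta_j+O_j\hat\delta_j}{(1+|\hat\delta_j|^2)^{1/2}},\qquad|\hat\delta|\le\rho_n,$$
with probability tending to one.

We have $\Delta_n=O_p(\sqrt n)$ and $q(\hat\delta)\le q(0)+1/n$. Proposition 2 with $\eta<1/30$ and Lemma 2(c) give $\hat\delta=O_p(n^{-1/2})$.

Put $\bar\delta=(nJ)^{-1}\Delta_n$. Applying Proposition 2 at $\hat\delta$ and at $\bar\delta$ gives
$$n(\hat\delta-\bar\delta)^\top J(\hat\delta-\bar\delta)=q(\hat\delta)-q(\bar\delta)+o_p(1)\le o_p(1).$$
So $\hat\delta=\bar\delta+o_p(n^{-1/2})$, and the central limit theorem yields the limit law.

The claim about the ridge functions follows from (5.6), because normalizing a direction rescales the argument by only $1+O_p(1/n)$. When $k\le d$, affine adjustments that leave the fit unchanged must be constants. $\square$

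#### Proof of Corollary 1

Here $\Gamma=\sigma^2J$. Proposition 2 and the preceding proof give
$$Q_n(\Theta_0)-Q_n(\hat\Theta)=\Delta_n^\top(nJ)^{-1}\Delta_n+o_p(1)\to_d\sigma^2\chi^2_{k(d-1)}.$$
By (5.3), $|Q_n(\hat\Theta)-\sum_i\varepsilon_i^2|\lesssim n^{1/5}$, so $Q_n(\hat\Theta)/n\to_p\sigma^2$. Expanding the logarithm completes the proof. $\square$

#### Proof of Corollary 2

For $l\ge k$, apply (5.3) with $l$ ridge functions. It gives $|Q_n^{(l)}-\sum_i\varepsilon_i^2|\lesssim n^{1/5}$. The corresponding values of $\log Q_n^{(l)}$ thus differ by $o_p(n^{-1/2})$, and the penalty selects $k$ among them.

For $l<k$, regard a fit with $l$ ridge functions as a member of $\mathcal F_k$ with a repeated direction. By Lemma 1, $d_A$ is bounded away from zero for all such $A$. Then (5.3) gives $Q_n^{(l)}\ge\sum_i\varepsilon_i^2+cn$. Hence the probability that $l$ is selected tends to zero. $\square$

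### 5.3 Additional lemmas

Condition A is assumed throughout this subsection.

**Lemma 7.** *Let $\mathcal G$ be a nonrandom class of functions on $\mathbb B$, extended by zero, which may depend on $n$. Suppose $\sup|g|\lesssim1$ on $\mathcal G$ and $\log N_{[\,]}(u,\mathcal G,\|\cdot\|)\lesssim u^{-b}$, where $b\in\{1/2,1\}$. Then, uniformly in $g\in\mathcal G$,*
$$|(\mathbb P_n-P)g|+|\mathbb P_n\varepsilon g|+|(\mathbb P_n-P)g^2|\lesssim n^{-1/2}\|g\|^{1-b/2}+n^{-2/(2+b)},$$
*and $\|g\|_n\lesssim\|g\|+n^{-1/(2+b)}$.*

*The hypothesis is preserved under sums and products of classes. It holds with $b=1/2$ for $\mathcal T$. It holds with $b=1$ for the functions $\gamma(a^\top x)$, where $1\le|a|\le2$ and $\gamma$ is monotone and bounded by a fixed power of $\log n$.*

*Proof.* We use Lemma 3.4.2 of van der Vaart and Wellner (1996). For a class bounded by $D$, with $L_2$ norms less than $\sigma$, it states that
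$$E\sup_g\sqrt n\,|(\mathbb P_n-P)g|\le CI\Big(1+\frac{DI}{\sigma^2\sqrt n}\Big),\qquad I=\int_0^\sigma\sqrt{1+\log N_{[\,]}(u)}\,du.$$
For $n^{-1/(2+b)}\le\sigma\lesssim1$, the right side is $\lesssim\sigma^{1-b/2}$. Apply Markov's inequality on each of the $O(\log n)$ dyadic ranges of $\|g\|$. This gives the first bound.

The same argument applies to $g^2$ and to $\varepsilon1\{|\varepsilon|\le C_1\log n\}g$. The latter has mean of size $\lesssim n^{-5}$. The norm comparison follows from the bound for $g^2$ and Young's inequality.

Brackets for sums and products of bounded classes are obtained by combining brackets for the factors.

Convex functions on $[-1,1]$ that are bounded by one and 1-Lipschitz have entropy at most $Cu^{-1/2}$ in the supremum norm (ibid., Corollary 2.7.10). Rescaling, and taking grids for $\ell$ and the $a_j$, gives the claim for $\mathcal T$.

Monotone functions bounded by one have $L_2$ bracketing entropy at most $C/u$ under every probability measure (ibid., Theorem 2.7.5). Take a grid of mesh $u^2/R$ for $a$. If $\bar a$ is the nearest grid point, then on $\mathbb B$ the function $\gamma(a^\top x)$ lies between the two functions $\gamma(\bar a^\top x\pm u^2)$. The densities of $\bar a^\top X$ are uniformly bounded, so these two functions are at distance $\lesssim u$, as in (5.8). Bracketing each of them proves the last claim. $\square$

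**Lemma 8.** *(a) Let $N(a,\tau)=\#\{i:a^\top X_i>\tau\}$. Uniformly over $1\le|a|\le2$ and all $\tau$ with $N(a,\tau)\ge\log^2n$,*
$$N(a,\tau)\lesssim\sum_i(a^\top X_i-\tau)_+ .$$

*(b) For a fixed unit vector $a$, the two largest values of $a^\top X_i$ differ by at least $s_n$ with probability tending to one.*

*Proof.* Put $\bar F(\tau)=P(a^\top X>\tau)$. Translating by $s_na/|a|$ in (5.1) gives
$$\bar F(\tau+s_n)\ge(1-1/\log n)\{\bar F(\tau)-n^{-10}\}. \tag{5.10}$$

We use the relative Vapnik–Chervonenkis inequalities (Boucheron, Bousquet and Lugosi, 2005, Theorem 5.1). They imply that, with probability tending to one, every half-space $D$ satisfies
$$\mathbb P_n(D)\le2P(D)+\frac{C\log n}{n},\qquad P(D)\le2\mathbb P_n(D)+\frac{C\log n}{n}.$$
With (5.10), these give $N(a,\tau+s_n)\ge N(a,\tau)/16$ whenever $N(a,\tau)\ge\log^2n$. The sum in (a) is then at least $s_nN(a,\tau)/16$.

For (b), condition on the second largest value $\tau$. With probability tending to one, $\bar F(\tau)\ge n^{-2}$. The largest value exceeds $\tau+s_n$ with conditional probability $\bar F(\tau+s_n)/\bar F(\tau)$, which tends to one by (5.10). $\square$

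**Lemma 9.** *Let $\theta_j$ and $\theta_l$ be non-collinear. Let $\pi$ be affine, and suppose that $F(T_l)$ has all moments. Then $G(t)=E[F(T_l)\pi(X)\mid T_j=t]$ has a moderate version.*

*Proof.* Choose $v$ with $\theta_j^\top v=1$ and $\theta_l^\top v=0$. Then
$$G(t)p_j(t)=\int_{\theta_j^\perp}F(\theta_l^\top y)\,(\pi p)(y+tv)\,dy .$$
For $s\le3$, we have $|\partial_v^s(\pi p)(x)|\le C(1+|x|)^Cp(x)$. By Fubini's theorem, $Gp_j$ has three integrable weak derivatives, and
$$\frac{|(Gp_j)^{(s)}(t)|}{p_j(t)}\le C\,E\big[|F(T_l)|(1+|X|)^C\mid T_j=t\big].$$
The same holds for $p_j$ itself, on taking $F=\pi=1$. By Jensen's inequality, all these ratios have moments of every order under $p_j$.

The quotient rule now shows that $G$ is $C^2$ and that $G''$ is locally absolutely continuous. It also shows that $G^{(s)}(T_j)$ has all moments for $s\le3$.

For $s\le2$ and any even integer $b\ge2$, the function $(G^{(s)})^bp_j$ and its derivative are therefore integrable. Hence this function is bounded. By (5.5), $|G^{(s)}(t)|\le C_b\,e^{C|t|^\alpha/b}$. Since $b$ is arbitrary, $G$ is moderate. $\square$

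## References

Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. *ESAIM Probab. Stat.* **9**, 323–375.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* **22**, 366–389.

Breiman, L. and Friedman, J. H. (1985). Estimating optimal transformations for multiple regression and correlation. *J. Amer. Statist. Assoc.* **80**, 580–598.

Buhmann, M. D. and Pinkus, A. (1999). Identifying linear combinations of ridge functions. *Adv. in Appl. Math.* **22**, 103–118.

Chen, H. (1991). Estimation of a projection-pursuit type regression model. *Ann. Statist.* **19**, 142–157.

Chen, Y. and Samworth, R. J. (2016). Generalized additive and index models with shape constraints. *J. R. Stat. Soc. Ser. B* **78**, 729–754.

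Chiou, J.-M. and Müller, H.-G. (2004). Quasi-likelihood regression with multiple indices and smooth link and variance functions. *Scand. J. Statist.* **31**, 367–386.

Diaconis, P. and Shahshahani, M. (1984). On nonlinear functions of linear combinations. *SIAM J. Sci. Statist. Comput.* **5**, 175–191.

Fornasier, M., Vybíral, J. and Daubechies, I. (2021). Robust and resource efficient identification of shallow neural networks by fewest samples. *Inf. Inference* **10**, 625–695.

Friedman, J. H. and Stuetzle, W. (1981). Projection pursuit regression. *J. Amer. Statist. Assoc.* **76**, 817–823.

Ghosal, P. and Sen, B. (2017). On univariate convex regression. *Sankhyā A* **79**, 215–253.

Groeneboom, P., Jongbloed, G. and Wellner, J. A. (2001). Estimation of a convex function: characterizations and asymptotic theory. *Ann. Statist.* **29**, 1653–1698.

Guntuboyina, A. and Sen, B. (2015). Global risk bounds and adaptation in univariate convex regression. *Probab. Theory Related Fields* **163**, 379–411.

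Hall, P. (1989). On projection pursuit regression. *Ann. Statist.* **17**, 573–588.

Kuchibhotla, A. K., Patra, R. K. and Sen, B. (2023). Semiparametric efficiency in convexity constrained single-index model. *J. Amer. Statist. Assoc.* **118**, 272–286.

Laha, N. (2019). Location estimation for symmetric log-concave densities. arXiv:1911.06225.

Ledford, A. W. and Tawn, J. A. (1996). Statistics for near independence in multivariate extreme values. *Biometrika* **83**, 169–187.

Murphy, S. A. and van der Vaart, A. W. (2000). On profile likelihood. *J. Amer. Statist. Assoc.* **95**, 449–465.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

Yuan, M. (2011). On the identifiability of additive index models. *Statist. Sinica* **21**, 1901–1911.
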